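\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title{Planar matrix completion and chromatic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known entries of a partially filled matrix form a bipartite graph. When this graph is planar, a general filling can be completed to a complex matrix of rank at most two. We determine the number of completions for every planar pattern for which it is finite: it equals $\abs{\chi_H'(1)}$, where $\chi_H$ is the chromatic polynomial of an associated plane graph $H$. We show that all of the completions can be real, and we classify the uniquely completable planar patterns. Bernstein, Blekherman and Sinn asked which planar patterns have three as a typical real rank. We answer this for maximal planar patterns with three entries in each column: three is a typical rank exactly when some row has an odd number of entries. For general planar patterns we give a partial answer, in terms of $3$-colorings and odd wheels. The proofs combine intersection theory on $\Mbar_{0,n}$ with a degeneration to critical points on a graphical arrangement.
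\end{abstract}

\maketitle

\section{Introduction}
Let $\X$ be the variety of complex matrices of rank at most two, with rows indexed by a set $V$ and columns indexed by a set $F$, where $\abs V,\abs F\ge2$. It is irreducible of dimension $2n-4$, where $n=\abs V+\abs F$. A \emph{pattern} is a subset $G\subseteq V\times F$, viewed as a bipartite graph. A \emph{completion} of a partial matrix $x\in\C^G$ is a matrix in $\X$ that agrees with $x$ on $G$.

A basic problem in matrix completion is to read off from $G$ whether the completions are finite in number, how many there are, and whether any of them is real \cite{SC,KTT,BBS}. The first question was answered for planar $G$ by Kalai, Nevo and Novik \cite{KNN}, and for all $G$ by Bernstein \cite{Ber}. This paper concerns the other two questions for planar $G$. We answer the second one completely (Section \ref{sec:Complex}), and the third for a natural class of patterns (Section \ref{sec:Real}).

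\subsection{Definitions and main theorem, complex case}\label{sec:Complex}
A planar pattern has at most $2n-4$ entries, and we call it \emph{maximal} if it has exactly $2n-4$. For dimension reasons, no other planar pattern can have a finite, nonzero number of completions.

Draw a maximal planar pattern $G$ on the sphere. Every face is then bounded by a $4$-cycle, with two corners in $V$ and two in $F$. Joining the two $V$-corners of each face produces a plane graph $H$ with vertex set $V$, which we call the \emph{row graph} of $G$. It may have parallel edges, but it has no loops. Its faces are indexed by $F$, each of them is bounded by a cycle, and $G$ is its vertex-face incidence graph. Transposing $G$ replaces $H$ by its dual.

Let $\chi_H$ be the chromatic polynomial of $H$. Crapo's \emph{beta invariant} \cite{Crapo} is the integer
\[
\beta(H)=(-1)^{\abs V}\chi_H'(1).
\]

\begin{thm}[Main theorem, complex case]\label{thm:Count}
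Let $G$ be a maximal planar pattern with row graph $H$. A general $x\in\C^G$ has exactly $\beta(H)$ completions.
\end{thm}

\begin{ex}\label{ex:Wheel}
The \emph{wheel} $W_k$ consists of a cycle of length $k\ge3$ and a hub adjacent to every vertex of the cycle. It is the row graph of a $(k+1)\times(k+1)$ pattern $G_k$. For instance, $G_4$ is
\[
\begin{pmatrix}
?&x_{01}&x_{02}&x_{03}&x_{04}\\
x_{10}&x_{11}&x_{12}&?&?\\
x_{20}&?&x_{22}&x_{23}&?\\
x_{30}&?&?&x_{33}&x_{34}\\
x_{40}&x_{41}&?&?&x_{44}
\end{pmatrix}.
\]
From $\chi_{W_k}(t)=t\bigl((t-2)^k+(-1)^k(t-2)\bigr)$ we get $\beta(W_k)=k-1$. This can be confirmed by hand. The Schur complement of the unknown top left entry $y$ must have rank one, which gives
\[
\prod_{i=1}^k(yx_{ii}-x_{i0}x_{0i})=\prod_{i=1}^k(yx_{i,i+1}-x_{i0}x_{0,i+1}),
\]
where the index $k+1$ means $1$. This equation has degree $k$, and one of its roots is the spurious value $y=0$.
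\end{ex}

The \emph{$3$-core} of $G$ is what remains after repeatedly deleting rows and columns with at most two entries.

\begin{cor}\label{cor:Unique}
Let $G$ be a planar pattern. A general matrix in $\X$ is determined by its entries in $G$ if and only if $G$ is maximal and has empty $3$-core.
\end{cor}

\subsection{Definitions and main theorem, real case}\label{sec:Real}
An integer $r$ is a \emph{typical rank} of $G$ if there is a nonempty open set of $x\in\R^G$ for which $r$ is the least rank of a real matrix agreeing with $x$. Bernstein, Blekherman and Sinn \cite[Sec.~5]{BBS} showed that the typical ranks of a planar pattern are at most $3$, and that $3$ can be typical only if the $3$-core is nonempty. They also showed that $3$ is typical for the $4\times4$ pattern $G_3$, and they asked for a characterization of the planar patterns with typical rank $3$ \cite[Problem~5.2]{BBS}.

Columns with at most two entries have no effect on this problem, so the first case to consider is that of three entries per column. For maximal patterns of this kind, the answer is a parity condition.

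\begin{thm}[Main theorem, real case]\label{thm:Three}
Let $G$ be a maximal planar pattern with exactly three entries in each column. Then $3$ is a typical rank of $G$ if and only if some row has an odd number of entries.

More generally, allow one column $f_*$ to have any number of entries. Then $3$ is a typical rank if and only if some row with no entry in column $f_*$ has an odd number of entries.
\end{thm}

We deduce this from the following statement, which applies to all maximal planar patterns. An \emph{odd wheel} is a wheel $W_k$ with $k$ odd; the smallest is $W_3=K_4$.

\begin{thm}\label{thm:Real}
Let $G$ be a maximal planar pattern with row graph $H$.
\begin{enumerate}
\item\label{it:AllReal} There is a nonempty open set of $x\in\R^G$ for which all $\beta(H)$ completions are real.
\item\label{it:Odd} Suppose that the number of proper $3$-colorings of $H$, counted up to permuting the colors, is odd. Then a general $x\in\R^G$ has a real completion, so $2$ is the only typical rank of $G$.
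\item\label{it:Wheel} Suppose that $H$ or its dual contains an odd wheel as a subgraph. Then $3$ is a typical rank of $G$.
\end{enumerate}
\end{thm}

\begin{ex}
The pattern $G_k$ has typical rank $3$ exactly when $k$ is odd. It is its own $3$-core, while each of its proper subgraphs has empty $3$-core. Even values of $k$ therefore show that a nonempty $3$-core does not force typical rank $3$. Odd values show that there are infinitely many minimal planar patterns with typical rank $3$.

If $H$ is the octahedron, then $G$ is a $6\times8$ pattern with three entries per column and four per row. Here $\chi_H(t)=t(t-1)(t-2)(t^3-9t^2+29t-32)$. A general real filling has $11$ completions, and at least one of them is real.
\end{ex}

\begin{rem}\label{rem:Scope}
If $3$ is typical for a planar pattern, then it is typical for every planar pattern containing it. So Theorem \ref{thm:Real}\eqref{it:Odd} also rules out typical rank $3$ for subgraphs of $G$, and Theorem \ref{thm:Real}\eqref{it:Wheel} also applies to planar supergraphs of $G$. These criteria do not cover all planar patterns, and we do not solve \cite[Problem~5.2]{BBS} in full.
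\end{rem}

\subsection{Outline of the complex case: Cross-ratio degrees}
Up to rescaling its rows and columns, a general matrix of rank two is a configuration of $n$ points on $\P^1$. The four entries around a face of $G$ determine one cross-ratio of these points. Hence the number of completions is an intersection number on the moduli space $\Mbar_{0,n}$ of stable rational curves, namely a \emph{cross-ratio degree} in the sense of Silversmith \cite{Sil22}.

In Section \ref{sec:Count} we specialize the cross-ratio attached to an edge $e$ of $H$ to the value $1$. This writes the intersection number as a sum over many boundary divisors. The product of all the cross-ratios is identically $1$, and we use this relation to show that only two divisors can contribute. One of them contracts $e$ and the other deletes it, which is the recursion satisfied by $\beta(H)$.

\subsection{Outline of the real case: Critical points and a definite quadratic form}
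In Section \ref{sec:RealProof} we let all the cross-ratios approach $1$ together. The limiting equations describe the critical points of a function $\sum_e u_e\log(z_v-z_{v'})$, where $e=vv'$ runs over the edges of $H$ and the weights $u_e$ sum to zero. Theorem \ref{thm:Count} guarantees that no completion is lost in the limit. Thus any number of real critical points that occurs for general real weights also occurs as a number of real completions.

If only one weight is negative, then all the critical points are real. In the other direction, every critical point satisfies the quadratic equation $\sum_eu_e(z_v^2+z_vz_{v'}+z_{v'}^2)=0$. An odd wheel lets us choose the weights so that this quadratic form is definite once the hub is placed at the origin, and then no critical point is real.

\subsection{Connections to earlier work}
The expansion of a cross-ratio degree over boundary divisors is due to Gallet, Grasegger and Schicho \cite{GGS} and to Goldner; see \cite{Sil24} and \cite[Thm.~B]{BELL}. Silversmith \cite{Sil24} used it to obtain a closed formula for cross-ratio degrees indexed by triangulations of a polygon. Reinke and Silversmith \cite{RS} showed that a different family of intersection numbers on moduli spaces of curves gives the values of the chromatic polynomial at negative integers. Their proofs use deletion-contraction and a comparison with critical points, and we use both techniques here.

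The relation between critical points and bounded regions of a real arrangement is due to Varchenko \cite{Var}. With positive weights, our limiting equations are those for fixed-energy harmonic functions and rectangle tilings, studied by Abrams and Kenyon \cite{AK}; see also Kenyon and Lam \cite{KL}. The quadratic equation above belongs to a known family of polynomial consequences of the critical point equations, see \cite[Sec.~3]{BBF}.

\subsection{Further exploration}
Theorem \ref{thm:Real}\eqref{it:Odd} is the only mechanism we know that forces a maximal planar pattern to have real completions.

\begin{question}
Is there a maximal planar pattern with $\beta(H)$ even whose only typical rank is $2$?
\end{question}

\begin{question}
If $3$ is a typical rank of a planar pattern, is it a typical rank of some subgraph that is itself a maximal planar pattern?
\end{question}

\section{Basic geometry of plane graphs, \texorpdfstring{$\Mbar_{0,n}$}{M0n-bar}, and completions}\label{sec:Basics}
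Deletion and contraction can create loops and bridges, so we set up the notation for all connected plane graphs.

\begin{notation}\label{not:Plane}
Let $H$ be a connected plane graph with vertex set $V$, face set $F$ and edge set $E$, where $m=\abs E\ge2$. Loops and parallel edges are allowed.
\begin{enumerate}
\item We put $P=V\sqcup F$. By Euler's formula $\abs P=m+2$, so the moduli space $\M_{0,P}$ of $P$-marked smooth rational curves has dimension $m-1$.
\item We orient each edge. When an edge $e$ is under discussion, $v$ and $v'$ denote its tail and head, and $f$ and $f'$ denote the faces on its left and right.
\item A point of $\M_{0,P}$ is represented by pairwise independent vectors $\xi_a\in\C^2$, for $a\in P$. We write $p_{ab}=\det(\xi_a,\xi_b)$ and
\[
q_e=\frac{p_{vf}\,p_{v'f'}}{p_{vf'}\,p_{v'f}}=1+\frac{p_{vv'}\,p_{ff'}}{p_{vf'}\,p_{v'f}}.
\]
This function does not depend on the orientation of $e$. It is identically $1$ if $e$ is a loop or a bridge, and otherwise it is a cross-ratio of the points $v,v',f,f'$. In either case it extends to a morphism $\Mbar_{0,P}\to\P^1$.
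\item We let $T_H=\{q\in(\C^*)^E:\prod_eq_e=1\}$.
\item For $I\subseteq P$ with $2\le\abs I\le\abs P-2$, we let $D_I\cong\Mbar_{0,I\sqcup\{\star\}}\times\Mbar_{0,(P\setminus I)\sqcup\{\star\}}$ be the corresponding boundary divisor.
\end{enumerate}
\end{notation}

The function $q_e$ is a product of two factors $p_{vf}/p_{vf'}$ and $p_{v'f'}/p_{v'f}$, one for each end of $e$. The factors around any fixed vertex telescope, so
\begin{equation}\label{eq:Product}
\prod_{e\in E}q_e=1.
\end{equation}
We therefore have a map $\Phi_H=(q_e)_{e\in E}:\M_{0,P}\to T_H$ between varieties of dimension $m-1$. Let $d(H)$ be the number of points in a general fiber; it is zero if $\Phi_H$ is not dominant. For any edge $e_0$, the $q_e$ with $e\ne e_0$ are coordinates on $T_H$, and so
\begin{equation}\label{eq:Integral}
d(H)=\int_{\Mbar_{0,P}}\prod_{e\ne e_0}q_e^*([pt]).
\end{equation}

The next two facts are standard, see \cite{Keel} or \cite[Sec.~3]{BELL}. In both, $e$ is neither a loop nor a bridge.

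\begin{fact}[The fiber over $1$]\label{fact:Fiber}
As divisors, $q_e^*(1)=\sum_ID_I$, where $I$ ranges over the subsets of $P$ that contain $v$ and $v'$ and contain neither $f$ nor $f'$.
\end{fact}

\begin{fact}[Restricting to a boundary divisor]\label{fact:Restrict}
If exactly two of $v,v',f,f'$ lie in $I$, then $q_e$ is constant on $D_I$. Otherwise, one of the two factors of $D_I$ carries at least three of these points, and $q_e|_{D_I}$ is pulled back from that factor. On that factor it is the same cross-ratio, with $\star$ in place of the missing point if there is one.
\end{fact}

\begin{fact}[Circulations]\label{fact:Circulation}
A vector $c\in\C^E$ is a \emph{circulation} if the net flow out of each vertex is zero, that is, if $\sum_ec_e(y_v-y_{v'})=0$ for all $y\in\C^V$. The first homology of the sphere vanishes, so the circulations are exactly the vectors $c_e=w_f-w_{f'}$ with $w\in\C^F$. The same holds over $\R$.
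\end{fact}

\begin{fact}[Bounded regions, {\cite{Zas}, see also \cite{GZ}}]\label{fact:Regions}
Suppose that $H$ has no loops, and let $v_0,v_0'$ be adjacent vertices. In the affine space $\{z\in\R^V:z_{v_0}=0,\ z_{v_0'}=1\}$, the set where $z_v\ne z_{v'}$ for every edge has exactly $\abs{\chi_H'(1)}$ bounded components.
\end{fact}

Now let $H$ be the row graph of a maximal planar pattern $G$. For each edge $e$ of $H$, the elements $v,f,v',f'$ are the corners of a face of $G$. Define
\[
\rho:(\C^*)^G\to T_H,\qquad\rho_e(x)=\frac{x_{vf}\,x_{v'f'}}{x_{vf'}\,x_{v'f}}.
\]
Orient the edges of $G$ from rows to columns. Then $\rho$ is the cellular coboundary map from $1$-cochains to $2$-cochains on the sphere, with coefficients in $\C^*$. Hence $\rho$ maps onto $T_H$, and its kernel consists of the partial matrices $(a_ib_j)_{(i,j)\in G}$. Taking coefficients in $\R_{>0}$ shows that $\rho$ also maps $\R_{>0}^G$ onto the positive part of $T_H$.

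\begin{lemma}\label{lem:Dictionary}
For general $x\in\C^G$, the completions of $x$ are in bijection with the points of $\Phi_H^{-1}(\rho(x))$. In particular, there are $d(H)$ of them. If $x$ is real, then real completions correspond to real points.
\end{lemma}

\begin{proof}
Let $\X^\circ\subseteq\X$ be the dense open set of matrices with no zero entry, no two proportional rows, and no two proportional columns. Its complement has dimension less than $2n-4=\abs G$. So every completion of a general $x$ lies in $\X^\circ$.

A matrix $X\in\X^\circ$ can be written as $X_{ij}=\det(\xi_i,\xi_j)$ for $i\in V$ and $j\in F$, with pairwise independent vectors $\xi_a\in\C^2$. These vectors are unique up to the substitutions $\xi_i\mapsto g\xi_i$, $\xi_j\mapsto g\xi_j/\det g$, for $g\in\mathrm{GL}_2(\C)$. This gives a surjection $\sigma:\X^\circ\to\M_{0,P}$ that commutes with complex conjugation. Its fibers are the orbits under rescaling rows and columns, and $\Phi_H(\sigma(X))=\rho(X|_G)$.

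Suppose that $\Phi_H(\sigma(X))=\rho(x)$. By the description of $\ker\rho$, some rescaling of $X$ agrees with $x$ on $G$. The rescaled matrix is unique because $G$ is connected. So $\sigma$ restricts to the required bijection.
\end{proof}

\section{Proof of the complex case: Intersection theory of \texorpdfstring{$\Mbar_{0,n}$}{M0n-bar}}\label{sec:Count}
By Lemma \ref{lem:Dictionary}, Theorem \ref{thm:Count} is a consequence of the following formula for cross-ratio degrees.

\begin{thm}\label{thm:Degree}
Every connected plane graph $H$ with at least two edges satisfies $d(H)=\beta(H)$.
\end{thm}

We argue by induction on the number $m$ of edges.

\subsection{Base cases}
Suppose that $H$ has a loop or a bridge $e$. Then $q_e$ is identically $1$. The corresponding coordinate on $T_H$ is nonconstant, since $m\ge2$, so $d(H)=0$. If $e$ is a loop, then $\chi_H=0$. If $e$ is a bridge, then $\chi_H(t)=(t-1)\chi_{H/e}(t)$, and $\chi_{H/e}(1)=0$ because $H/e$ has an edge. In both cases $\beta(H)=0$.

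The only remaining graph with $m=2$ is a pair of parallel edges. For this graph $\Phi_H$ is the cross-ratio on $\M_{0,4}$, so $d(H)=1$. Since $\chi_H(t)=t(t-1)$, we also have $\beta(H)=1$.

\subsection{Inductive step}
Suppose that $m\ge3$ and that $H$ has no loops or bridges. Fix distinct edges $e$ and $e_0$, and let $v,v',f,f'$ refer to $e$. Put $E'=E\setminus\{e,e_0\}$, which is nonempty. By \eqref{eq:Integral} and Fact \ref{fact:Fiber},
\begin{equation}\label{eq:Expand}
d(H)=\sum_{\substack{v,v'\in I\\ f,f'\notin I}}d_I,\qquad\text{where}\qquad d_I=\int_{D_I}\prod_{g\in E'}q_g^*([pt]).
\end{equation}

\begin{lemma}\label{lem:TwoTerms}
If $d_I\ne0$, then $I=\{v,v'\}$ or $P\setminus I=\{f,f'\}$.
\end{lemma}

\begin{proof}
The number $d_I$ is the degree of the map $(q_g)_{g\in E'}:D_I\to(\P^1)^{E'}$. If it is nonzero, then the $q_g$ with $g\in E'$ restrict to algebraically independent rational functions on $D_I$. We have $q_e=1$ on $D_I$, so \eqref{eq:Product} shows that $q_{e_0}$ restricts to $\prod_{g\in E'}q_g^{-1}$. Thus $q_g$ is nonconstant on $D_I$ for every $g\ne e$.

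By Fact \ref{fact:Restrict}, there is a partition $E\setminus\{e\}=E_1\sqcup E_2$ such that $q_g|_{D_I}$ is pulled back from the $i$th factor of $D_I$ whenever $g\in E_i$. Number the factors so that $e_0\in E_2$. On $D_I$, equation \eqref{eq:Product} becomes
\[
\prod_{g\in E_1}q_g=\prod_{g\in E_2}q_g^{-1}.
\]
The two sides are pulled back from different factors, so both are constant. The functions on the left are algebraically independent, since $E_1\subseteq E'$. Hence $E_1$ is empty.

It follows that the generically finite map $D_I\to(\P^1)^{E'}$ factors through the second factor. The first factor is therefore a point, which means that $I$ or its complement has two elements.
\end{proof}

The two remaining terms are distinct, because $\abs P\ge5$. We identify them in turn.

The divisor $D_{\{v,v'\}}$ is the moduli space in which $v$ and $v'$ are replaced by the single marking $\star$. Its markings are thus the vertices and faces of $H/e$. Let $g\ne e$ be an edge. If $g$ is parallel to $e$, then $q_g$ restricts to $1$, and $g$ is a loop of $H/e$. Otherwise Fact \ref{fact:Restrict} applies. In both cases $q_g$ restricts to the function $q_g$ of the graph $H/e$. So this term of \eqref{eq:Expand} equals $d(H/e)$.

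On $D_{\{f,f'\}}$ the two faces $f$ and $f'$ are replaced by a single marking, which gives the vertices and faces of $H\setminus e$. If $g\ne e$ also separates $f$ from $f'$, then $q_g$ restricts to $1$, and $g$ is a bridge of $H\setminus e$. As before, every $q_g$ restricts to the corresponding function for $H\setminus e$, and this term equals $d(H\setminus e)$. We conclude that
\[
d(H)=d(H/e)+d(H\setminus e).
\]
Both graphs on the right are connected and have $m-1\ge2$ edges. Differentiating $\chi_H=\chi_{H\setminus e}-\chi_{H/e}$ at $1$ gives $\beta(H)=\beta(H/e)+\beta(H\setminus e)$. This completes the induction, and proves Theorems \ref{thm:Degree} and \ref{thm:Count}.\qed

\subsection{Unique completions}
\begin{proof}[Proof of Corollary \ref{cor:Unique}]
Suppose that a general matrix in $\X$ is determined by its entries in $G$. Then $\abs G\ge\dim\X$, so $G$ is maximal, and Theorem \ref{thm:Count} gives $\beta(H)=1$. By a theorem of Brylawski \cite{Bry}, a connected graph with at least two edges has $\beta=1$ exactly when it is series-parallel, that is, when it is built from a pair of parallel edges by subdividing and doubling edges.

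We show by induction on $n$ that $G$ has empty $3$-core; the case $n=4$ is clear. Let $n\ge5$. We claim that $H$ has a vertex of degree two or a face of length two. If $H$ is simple, then the last operation in its construction was a subdivision, and the claim holds. Otherwise choose two parallel edges bounding a disk that is minimal under inclusion. If this disk is a face, we are done. If not, delete one of the two edges, and consider the part of $H$ in the closed disk. It is a simple $2$-connected series-parallel graph with a vertex inside the disk. Such a graph is a triangle or has two nonadjacent vertices of degree two. Either way, some vertex inside the disk has degree two, which proves the claim.

So $G$ has a row or column with two entries. Deleting it leaves a maximal planar pattern $G'$. A general matrix of rank two extends uniquely by a row or column with two prescribed entries, so $G'$ has the same number of completions as $G$. By induction $G'$ has empty $3$-core, and hence so does $G$.

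Conversely, a maximal pattern with empty $3$-core is reduced to the full $2\times2$ pattern by such deletions. It therefore has exactly one completion.
\end{proof}

\section{Proof of the real case: Hyperplane arrangements and critical points}\label{sec:RealProof}
Throughout this section, $G$ is a maximal planar pattern with row graph $H$. Fix an edge $e_0$ of $H$, with endpoints $v_0,v_0'$, and fix a face $f_0$. The spaces
\[
A=\{(z,w)\in\C^V\times\C^F:z_{v_0}=0,\ z_{v_0'}=1,\ w_{f_0}=0\}\qquad\text{and}\qquad L=\Bigl\{u\in\C^E:\sum_eu_e=0\Bigr\}
\]
both have dimension $m-1$. Define
\[
\Theta:A\to L,\qquad\Theta_e(z,w)=(z_v-z_{v'})(w_f-w_{f'}).
\]
The image lies in $L$ by Fact \ref{fact:Circulation}. Since the dimensions agree, there are an integer $N\ge0$ and a dense Zariski-open set $U\subseteq L$ with the following property. For every $u\in U$, the fiber $\Theta^{-1}(u)$ consists of $N$ points, and at each of them the differential of $\Theta$ is invertible, the coordinates of $z$ are distinct, and the coordinates of $w$ are distinct.

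\subsection{Comparing completions with critical points}
The first lemma is the elementary half of Varchenko's theorem \cite{Var}; compare \cite{AK}.

\begin{lemma}\label{lem:Positive}
Let $u\in L$ be real, with $u_e>0$ for all $e\ne e_0$. Then $\Theta^{-1}(u)$ has at least $\beta(H)$ real points. In particular, $N\ge\beta(H)$.
\end{lemma}

\begin{proof}
Consider one of the $\beta(H)$ bounded regions in Fact \ref{fact:Regions}. The function $\sum_{e\ne e_0}u_e\log\abs{z_v-z_{v'}}$ tends to $-\infty$ at its boundary, so it attains a maximum at some point $z$ of the region. Put $c_e=u_e/(z_v-z_{v'})$ for $e\ne e_0$.

The vanishing of the partial derivatives says that $c$ has zero net flow at every vertex other than $v_0$ and $v_0'$. Choose $c_{e_0}$ so that the net flow at $v_0$ is zero. The net flows sum to zero, so $c$ is then a circulation. By Fact \ref{fact:Circulation}, we have $c_e=w_f-w_{f'}$ for a real vector $w$ with $w_{f_0}=0$. Now $\Theta_e(z,w)=u_e$ for all $e\ne e_0$, and hence also for $e=e_0$.

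The last assertion follows because the set of such $u$ is Zariski dense in $L$, and so meets $U$.
\end{proof}

\begin{prop}\label{prop:Transfer}
We have $N=\beta(H)$. Moreover, let $u\in U$ be real, and let $r$ be the number of real points of $\Theta^{-1}(u)$. Then there is a nonempty open set of $x\in\R^G$ with $\beta(H)$ completions, exactly $r$ of which are real.
\end{prop}

\begin{proof}
For $(z,w)\in A$ and $\varepsilon\ne0$, take $\xi_i=(z_i,1)$ for $i\in V$ and $\xi_j=(-1,\varepsilon w_j)$ for $j\in F$. The corresponding points of $\P^1$ are $z_i$ and $-1/(\varepsilon w_j)$. In particular, $v_0,v_0',f_0$ are placed at $0,1,\infty$. For fixed real $\varepsilon\ne0$, this identifies $\M_{0,P}$ with an open subset of $A$, compatibly with complex conjugation.

In these coordinates $p_{ij}=1+\varepsilon z_iw_j$. For $(z,w)$ in a bounded set and $\varepsilon$ small, we may therefore write $\Phi_H=\exp(\varepsilon\Theta^\varepsilon)$, where
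\[
\Theta^\varepsilon_e(z,w)=\frac1\varepsilon\log\frac{(1+\varepsilon z_vw_f)(1+\varepsilon z_{v'}w_{f'})}{(1+\varepsilon z_vw_{f'})(1+\varepsilon z_{v'}w_f)}=(z_v-z_{v'})(w_f-w_{f'})+O(\varepsilon).
\]
The map $\Theta^\varepsilon$ takes values in $L$, by \eqref{eq:Product}. It extends holomorphically to $\varepsilon=0$, where it equals $\Theta$.

Apply the implicit function theorem at the $N$ points of $\Theta^{-1}(u)$. We obtain small disjoint balls of equal radius around these points, such that for all $(\varepsilon,u')$ close to $(0,u)$, each ball contains exactly one solution of $\Theta^\varepsilon=u'$. If $\varepsilon$ and $u'$ are real, then conjugation permutes both the balls and the solutions. So the solution in a ball is real if and only if the center of that ball is real.

Fix a small $\varepsilon>0$. On each ball the $z_i$ are distinct and bounded, while the points $-1/(\varepsilon w_j)$ are distinct and close to $\infty$. Hence the balls lie in $\M_{0,P}$. As $u'$ varies over real vectors near $u$, the point $q=\exp(\varepsilon u')$ varies over a nonempty open subset $\Omega$ of the positive part of $T_H$. For each $q\in\Omega$ we have found $N$ points of $\Phi_H^{-1}(q)$, exactly $r$ of which are real.

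The set $\Omega$ is Zariski dense in $T_H$, so $N\le d(H)=\beta(H)$ by Theorem \ref{thm:Degree}. Together with Lemma \ref{lem:Positive}, this gives $N=\beta(H)$. For general $q\in\Omega$, the points we have found therefore make up the whole fiber. Finally, $\rho^{-1}(\Omega)\cap\R_{>0}^G$ is nonempty and open. After removing a proper Zariski-closed subset, Lemma \ref{lem:Dictionary} applies to all of its points.
\end{proof}

\subsection{Odd wheels}
\begin{lemma}\label{lem:Wheel}
If $H$ contains an odd wheel, then there is a real $u\in U$ such that $\Theta^{-1}(u)$ has no real point.
\end{lemma}

\begin{proof}
Let $h$ be the hub of the wheel, and let $a_1,\ldots,a_k$ be its other vertices in cyclic order, with $k$ odd. For real $u\in L$, consider the quadratic form
\[
Q_u(y)=\sum_{e\in E}u_e\,(y_v^2+y_vy_{v'}+y_{v'}^2)\qquad\text{on}\qquad\{y\in\R^V:y_h=0\}.
\]
Suppose that $(z,w)$ is a real point of $\Theta^{-1}(u)$, and put $y_i=z_i-z_h$. Then $y\ne0$, since $z_{v_0}\ne z_{v_0'}$. We have $u_e=(y_v-y_{v'})(w_f-w_{f'})$, so Fact \ref{fact:Circulation} gives
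\[
Q_u(y)=\sum_{e\in E}(y_v^3-y_{v'}^3)(w_f-w_{f'})=0.
\]
It is therefore enough to find a real $u\in U$ for which $Q_u$ is negative definite. This condition is open, and the real points of $U$ are dense among the real points of $L$. So it is enough to find such a $u$ in $L$.

Let $\delta>0$ be small, and put $\delta'=\delta(m-2k)/k$. Give weight $1+\delta'$ to the $k$ spokes of the wheel, weight $-1$ to its $k$ rim edges, and weight $-\delta$ to the other $m-2k$ edges of $H$. These weights sum to zero. Reading indices modulo $k$, the edges of the wheel contribute
\[
(1+\delta')\sum_{i=1}^ky_{a_i}^2-\sum_{i=1}^k\bigl(y_{a_i}^2+y_{a_i}y_{a_{i+1}}+y_{a_{i+1}}^2\bigr)=\delta'\sum_{i=1}^ky_{a_i}^2-\frac12\sum_{i=1}^k(y_{a_i}+y_{a_{i+1}})^2
\]
to $Q_u$. Because $k$ is odd, the linear forms $y_{a_i}+y_{a_{i+1}}$ are independent. For small $\delta$, this contribution is thus negative definite in $y_{a_1},\ldots,y_{a_k}$.

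Each of the other edges contributes a negative definite form in $y_v$ and $y_{v'}$. Every vertex outside the wheel lies on such an edge. Hence $Q_u$ is negative definite.
\end{proof}

\subsection{Typical ranks}
\begin{proof}[Proof of Theorem \ref{thm:Real}]
For \eqref{it:AllReal}, choose $u\in U$ as in Lemma \ref{lem:Positive} and apply Proposition \ref{prop:Transfer}.

For \eqref{it:Odd}, write $\chi_H(t)=t(t-1)g(t)$ with $g\in\Z[t]$. Then
\[
\beta(H)=\pm g(1)\equiv g(3)=\chi_H(3)/6\pmod2.
\]
The group $S_3$ acts freely on the proper $3$-colorings of $H$, because $H$ has an edge. So the hypothesis says that $\chi_H(3)/6$ is odd. By Theorem \ref{thm:Count}, a general $x\in\R^G$ then has an odd number of completions, and complex conjugation must fix one of them. This completion has rank exactly two, since $G$ contains a $2\times2$ block.

For \eqref{it:Wheel}, we may transpose $G$ if necessary and assume that $H$ contains the odd wheel. Lemma \ref{lem:Wheel} and Proposition \ref{prop:Transfer} give a nonempty open set of real partial matrices with no real completion. So $G$ has a typical rank greater than $2$, and by \cite[Sec.~5]{BBS} that rank is $3$.
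\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Three}]
We begin with the second statement. The faces of $H$ other than $f_*$ are triangles, and they triangulate a closed disk. The interior vertices of the disk are the rows with no entry in column $f_*$. The degree of a vertex of $H$ is the number of entries in its row.

Suppose that a vertex $h$ has odd degree and that all faces at $h$ are triangles. Its neighbors, taken in cyclic order, form a closed walk of odd length. Since $H$ has no loops, this walk avoids $h$ and contains an odd cycle of length at least three. That cycle forms an odd wheel with $h$, so $3$ is a typical rank by Theorem \ref{thm:Real}\eqref{it:Wheel}.

Suppose instead that every interior vertex has even degree. We recall the classical argument, going back to Heawood, that $H$ has exactly one $3$-coloring up to permuting colors. A coloring of one triangle determines the coloring of any triangle sharing an edge with it. This gives uniqueness, and allows us to transport colorings along paths of adjacent triangles. The disk is simply connected, so the ambiguity in this transport is generated by loops around interior vertices. Each step of such a loop keeps the color of the central vertex and switches between the other two colors. The number of steps is even, so there is no ambiguity. The triangles at any vertex form a connected fan, so each vertex receives a single color. By Theorem \ref{thm:Real}\eqref{it:Odd}, the only typical rank is $2$.

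For the first statement, all faces of $H$ are triangles. If some vertex has odd degree, then the odd wheel argument applies to it. If none does, then the coloring argument applies, with any face as $f_*$.
\end{proof}

\end{document}
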